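\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\calL}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\calN}{\mathscr N}
\newcommand{\calS}{\mathscr S}
\newcommand{\calI}{\mathscr I}
\newcommand{\g}{\gamma}
\newcommand{\n}{\Vert}
\newcommand{\MA}{\textup{\textbf{(A)}}}
\newcommand{\MF}{\textup{\textbf{(F)}}}
\newcommand{\MG}{\textup{\textbf{(G)}}}
\newcommand{\MFII}{\textup{\textbf{(F$'$)}}}
\newcommand{\MGII}{\textup{\textbf{(G$'$)}}}

\begin{document}

\title[H\"older convergence of the Euler scheme]
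{A short proof of the pathwise H\"older convergence of the implicit Euler
scheme in UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cox and van Neerven on the pathwise
H\"older convergence of the implicit Euler scheme for
\[
dU(t)=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),\qquad U(0)=x_0,
\]
where $A$ generates an analytic semigroup on a \textsc{umd} Banach space.
The scheme is compared directly with the equation, in a norm for which
delays are contractions. The argument needs no splitting scheme, no
$\g$-boundedness and no Trotter--Kato rate. It gives the full range of rates
and shows that the assumption of Pisier's property $(\alpha)$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which the implicit Euler scheme converges,
pathwise and in H\"older norms, for parabolic stochastic partial
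differential equations with multiplicative noise. In abstract form the
problem reads
\begin{equation}\label{SEE}
\left\{\begin{aligned}
dU(t)&=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),\quad t\in[0,T],\\
U(0)&=x_0.
\end{aligned}\right.
\end{equation}
The operator $A$ generates an analytic $C_0$-semigroup $S$ on a
\textsc{umd} space $X$, and $W_H$ is an $H$-cylindrical Brownian motion for
a filtration $(\F_t)_{t\in[0,T]}$. The coefficients $F$ and $G$ take values
in $X_{\theta_F}$ and $\calL(H,X_{\theta_G})$, where
$(X_\theta)_{\theta\in\R}$ is the scale of fractional domain and
extrapolation spaces of $A$. Negative indices are allowed, as is needed for
space-time white noise.

The rates in this generality are due to Cox and van Neerven
\cite[Theorem 1.1]{CN}. We reprove their theorem by a much shorter argument,
and without their assumption that $X$ has Pisier's property $(\alpha)$.

\subsection*{The implicit-linear Euler scheme}
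Let $h=T/n$ and $t_j=jh$. For large $n$ the resolvent $R=(1-hA)^{-1}$
exists, and the scheme is given by $V_0=x_0$ and
\begin{equation}\label{scheme}
V_j=R\Big[V_{j-1}+hF(t_{j-1},V_{j-1})
+\int_{t_{j-1}}^{t_j}G(t_{j-1},V_{j-1})\,dW_H\Big],\quad 1\le j\le n.
\end{equation}
We put $v^{(n)}=(V_j)_{j=0}^n$ and $u=(U(t_j))_{j=0}^n$, with $U$ the mild
solution of \eqref{SEE}. The error is measured in the norm
\[
\n x\n_{c_\g^{(n)}([0,T];X)}=\max_{0\le j\le n}\n x_j\n_X
+\max_{0\le i<j\le n}\frac{\n x_j-x_i\n_X}{(t_j-t_i)^\g}.
\]
The coefficients are subject to the conditions \MF, \MG, \MFII, \MGII{} of
Subsection \ref{ss:see}, which follow from the conditions with the same
names in \cite{CN}.

\begin{theorem}[H\"older convergence of the Euler scheme]\label{t:main}
Let $X$ be a \textsc{umd} space of type $\tau\in(1,2]$, and let
$\theta_F>-1+(\frac1\tau-\frac12)$ and $\theta_G>-\frac12$. Let
$p\in(2,\infty)$, $\g,\delta\in[0,\frac12)$ and $\eta>0$ be such that
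\begin{equation}\label{range}
\g+\delta+\tfrac1p<\min\big\{1-(\tfrac1\tau-\tfrac12)+(\theta_F\wedge0),\
\tfrac12+(\theta_G\wedge0),\ \eta\big\}.
\end{equation}
Then there are $C$ and $n_0$ such that for all
$x_0\in L^p(\Omega,\F_0;X_\eta)$ and $n\ge n_0$,
\[
\big(\E\n u-v^{(n)}\n_{c_\g^{(n)}([0,T];X)}^p\big)^{1/p}
\le Cn^{-\delta}\big(1+\n x_0\n_{L^p(\Omega;X_\eta)}\big).
\]
\end{theorem}

The Schatten classes of exponent $q\in(1,\infty)$, $q\ne2$, are
\textsc{umd} spaces without property $(\alpha)$ (see
\cite[Section 7.5]{HNVW}), so the theorem now covers them as well. The
separate results of \cite{CN} on splitting schemes and on locally Lipschitz
coefficients are not discussed here.

\subsection*{The method of proof}
In \cite{CN} the solution is compared with a splitting scheme, and the
splitting scheme with the Euler scheme. The two errors are divided into six
and ten terms. These are estimated by means of $\g$-boundedness, the
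$\g$-multiplier theorem, weighted Besov estimates and a $\g$-bounded
Trotter--Kato formula with rates, and a Kolmogorov argument completes the
proof. We replace these steps by three observations.

First, the weighted $\g$-norms of \cite{CN,NVW08} can be exchanged for
$\sup_I|I|^{-\alpha}\n f\n_{\g(I)}$, with the supremum taken over intervals.
Delays are contractions for this norm. After an integration by parts,
convolution with $S$ is a superposition of delays, so operator norms suffice
to estimate it.

Second, the initial value, the drift and the noise then enter only through
the primitives $tAx_0$, $\int_0^tF\,ds$ and $\int_0^tG\,dW_H$. Each of these
is H\"older continuous under delays, with some exponent $a$ in some space
$X_\theta$. The three limiting values of $a+\theta$ are the three entries of
the minimum in \eqref{range}. For the stochastic integral this regularity
comes from the H\"older continuity of scalar Brownian motion.

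Third, for any such primitive a single summation shows that the Euler scheme
has order almost $a+\theta$. The Euler approximation is therefore nearly a
fixed point of the contraction which defines $U$, and so it is close to $U$.

\subsection*{Related work on pathwise convergence}
The closest work is \cite{CN}, where the earlier literature is surveyed. Its
authors remark that the detour through the splitting scheme could be
avoided, but do not carry this out. Later results on pathwise uniform
convergence and on discrete stochastic maximal regularity
\cite{EV,KV,LX,NV} are set in Hilbert spaces or in spaces of type $2$. We
know of no other proof of Theorem \ref{t:main} for general \textsc{umd}
spaces.

Several of our ingredients are known. The solution theory by a fixed point
argument in $\g$-norms is that of van Neerven, Veraar and Weis \cite{NVW08},
and the exponential weight is Bielecki's device. Writing a stochastic
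convolution in terms of increments of the stochastic integral, as in
\eqref{defS}, is the idea behind the pathwise mild solutions of Pronk and
Veraar \cite{PV}; compare also \cite{GLT}. Inserting the exact solution into
the scheme is the classical defect argument, and stability bounds with a
logarithmic loss are familiar for deterministic equations
\cite[Section 7]{KLL}. Lemma \ref{l:type} is an elementary H\"older version
of the Besov embedding in \cite{KNVW}, and Lemma \ref{l:wiener} goes back to
Ciesielski \cite{Cie}. The passage from errors at grid points to H\"older
norms is studied systematically in \cite{CHJNW}. Our contribution is the
choice of norm and the increment estimate for stochastic integrals in Lemma
\ref{l:incr}, which make these tools sufficient.

\subsection*{Outline of the paper}
Section \ref{s:prelim} lists the results we quote, the hypotheses and the
norm. Section \ref{s:incr} contains the increment estimates and Section
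\ref{s:linear} treats linear equations. In Section \ref{s:proof} we
construct $U$ and prove Theorem \ref{t:main}. Two short lemmas on
$\g$-norms are proved in the appendix. No result of \cite{CN} is used in the
proofs.

\section{Preliminaries}\label{s:prelim}

All spaces are real and the filtration satisfies the usual conditions. We
fix $p\in[2,\infty)$ and write
\[
E_\theta=L^p(\Omega;X_\theta),\qquad \kappa=\tfrac1\tau-\tfrac12 .
\]
Each $X_\theta$ is isomorphic to $X$, so $X_\theta$ and $E_\theta$ are
\textsc{umd} spaces of type $\tau$. Operators on the spaces $X_\theta$ act
pointwise on the spaces $E_\theta$. Strongly measurable $E_\theta$-valued
functions of time are identified with jointly measurable processes.

\subsection{Stochastic integration}
For a Hilbert space $\mathscr H$ and a Banach space $E$, the space
$\g(\mathscr H,E)$ is the completion of the finite rank operators in the
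norm
\[
\Big\n\sum_k e_k\otimes x_k\Big\n_{\g(\mathscr H,E)}
=\Big(\E\Big\n\sum_k\g_kx_k\Big\n^2\Big)^{1/2},
\]
where the $e_k$ are orthonormal and the $\g_k$ are independent standard
Gaussians. This norm dominates the operator norm.

Let $K$ be $H$ or $\R$, and note that $\g(\R,E)=E$. For a function $\Phi$
from an interval $I$ to $\g(K,E)$, we let $\n\Phi\n_{\g(I;E)}$ be the
$\g$-norm of the operator $g\mapsto\int_I\Phi(s)g(s)\,ds$ from $L^2(I;K)$ to
$E$. We write $\n\Phi\n_{\g(I)}$ when $E$ is clear. Directly from the
definition,
\begin{equation}\label{tensor}
\n g\otimes B\n_{\g(I)}=\n g\n_{L^2(I)}\n B\n_{\g(K,E)},
\qquad g\in L^2(I),\ B\in\g(K,E).
\end{equation}
We quote the following facts from \cite[Propositions 2.3, 2.4, 2.6 and
Section 3]{NVW07}; see also \cite[Proposition 2.4]{NVW08}.
\begin{enumerate}
\item[(i)] \emph{Ideal property.} If $B$ is $\g$-radonifying and $B_1,B_2$
are bounded, then $\n B_2BB_1\n_\g\le\n B_2\n\n B\n_\g\n B_1\n$. In
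particular $\n\xi\Phi\n_{\g(I)}\le\n\xi\n_\infty\n\Phi\n_{\g(I)}$ for scalar
functions $\xi$. If $P_m$ are orthogonal projections converging strongly to
the identity, then $BP_m\to B$ in $\g$-norm.
\item[(ii)] \emph{Fubini isomorphism.}
$\g(\mathscr H,E_\theta)\simeq L^p(\Omega;\g(\mathscr H,X_\theta))$.
\item[(iii)] \emph{It\^o inequality.} A strongly measurable adapted function
$\Phi:I\to\g(H,E_\theta)$ with $\n\Phi\n_{\g(I)}<\infty$ is stochastically
integrable in $X_\theta$, and
\begin{equation}\label{ito}
\Big\n\int_I\Phi\,dW_H\Big\n_{E_\theta}\le C\n\Phi\n_{\g(I)},
\end{equation}
with $C$ depending only on $p$ and $X_\theta$.
\end{enumerate}
By \eqref{ito}, stochastic integration commutes with Bochner integrals that
converge in the norm of $\g(I)$.

\subsection{Analytic semigroups}
The operator $A$ is bounded from $X_\theta$ to $X_{\theta-1}$. By
analyticity (see \cite[Chapter 2]{Lun}) there is an $\omega_0\ge0$ such that
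for each $\theta\in(-1,0]$,
\begin{equation}\label{analytic}
\n S(t)\n_{\calL(X_\theta,X)}+t\n AS(t)\n_{\calL(X_\theta,X)}
\lesssim t^\theta e^{\omega_0t},\qquad t>0.
\end{equation}
We always take $n$ so large that $\omega_0h\le\frac12$.

\begin{lemma}\label{l:res}
For $\theta\in(-1,0]$ we have, with constants independent of $n$,
\[
\n R\n_{\calL(X_\theta,X)}\lesssim h^\theta,\qquad
\sum_{k=1}^{n+1}\n hAR^k\n_{\calL(X)}\lesssim\log(2n).
\]
\end{lemma}

\begin{proof}
Insert \eqref{analytic} into the formula
$R^k=\frac1{(k-1)!\,h^k}\int_0^\infty t^{k-1}e^{-t/h}S(t)\,dt$. For $k=1$
this gives the first bound, and hence also $\n hAR\n=\n R-1\n\lesssim1$. For
$2\le k\le n+1$ it gives
$\n hAR^k\n\lesssim(1-\omega_0h)^{1-k}/(k-1)\le e^{2\omega_0T}/(k-1)$.
\end{proof}

\subsection{Stochastic evolution equations}\label{ss:see}

\subsubsection{The equation}
Only $\theta_F\wedge0$ and $\theta_G\wedge0$ occur in \eqref{range}, and
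$X_\theta\hookrightarrow X$ for $\theta\ge0$. We may therefore assume that
$-1+\kappa<\theta_F\le0$ and $-\frac12<\theta_G\le0$. Put
\[
\zeta=\min\{1-\kappa+\theta_F,\ \tfrac12+\theta_G\}\in(0,\tfrac12].
\]
The hypotheses are as follows, for all $s,t\in[0,T]$ and $x,y\in X$.
\begin{itemize}
\item[\MA] $A$ generates an analytic $C_0$-semigroup on the \textsc{umd}
space $X$ of type $\tau$.
\item[\MF] The map $F:[0,T]\times X\to X_{\theta_F}$ satisfies
\[
\n F(t,x)-F(t,y)\n_{X_{\theta_F}}\le C\n x-y\n,\qquad
\n F(t,x)\n_{X_{\theta_F}}\le C(1+\n x\n).
\]
\item[\MG] The map $G:[0,T]\times X\to\g(H,X_{\theta_G})$ satisfies, for all
step functions $\phi_1,\phi_2:[0,T]\to X$,
\[
\n G(\cdot,\phi_1)-G(\cdot,\phi_2)\n_{\g(0,T;X_{\theta_G})}
\le C\n\phi_1-\phi_2\n_{L^2(0,T;X)\cap\g(0,T;X)}.
\]
\item[\MFII]
$\n F(t,x)-F(s,x)\n_{X_{\theta_F}}\le C|t-s|^\zeta(1+\n x\n)$.
\item[\MGII] Each $G(t,\cdot):X\to\g(H,X_{\theta_G})$ is Lipschitz
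continuous, and
\[
\n G(t,x)-G(s,x)\n_{\g(H,X_{\theta_G})}\le C|t-s|^{\zeta+\kappa}(1+\n x\n).
\]
\end{itemize}
In \cite{CN} the inequality in \MG{} is required with a family of weights,
together with a growth bound. We need only the unweighted case. There $G$ is
a priori only $\calL(H,X_{\theta_G})$-valued, but this makes no difference.
Indeed, the growth bound makes $\int_0^TG(s,0)\,ds$ $\g$-radonifying, and by
\MGII{} the same then holds for $G(0,0)$ and for every $G(t,x)$.

A \emph{mild solution} is a measurable adapted process $U$ such that for
every $t\in[0,T]$ the following integrals exist in $X$ and, almost surely,
\[
U(t)=S(t)x_0+\int_0^tS(t-s)F(s,U(s))\,ds
+\int_0^tS(t-s)G(s,U(s))\,dW_H(s).
\]

\subsubsection{Existence and uniqueness}
As $\zeta\le\frac12$, we may assume that $\eta\le1$. We fix $\rho$ and
$\alpha$ with
\begin{equation}\label{params}
0<\rho<\min\{\zeta,\eta\},\qquad \rho-\theta_G<\alpha<\tfrac12 .
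\end{equation}
A further parameter $\lambda\ge1/T$ will be chosen in Section \ref{s:proof}.
\emph{Constants implied by $\lesssim$ may depend on $T$, the exponents and
the hypotheses above. They never depend on $n$, on the initial value, on the
processes being estimated or, until it is chosen, on $\lambda$.}

All functions of time are extended by zero to $(-\infty,0)$. We put
\[
|f|_\infty=\sup_{t\le T}e^{-\lambda t}\n f(t)\n,\qquad
|f|_\g=\sup_{s<t\le T}e^{-\lambda t}(t-s)^{-\alpha}\n f\n_{\g(s,t)}.
\]
In the second supremum it suffices to take $s\ge0$.

\begin{definition}
The space $\M_\theta$ consists of all strongly measurable adapted functions
$f:[0,T]\to E_\theta$ for which $\n f\n_\theta:=|f|_\infty+|f|_\g$ is
finite.
\end{definition}

Functions in $\M_\theta$ are defined at every $t$. A Cauchy sequence
converges uniformly and in each $\g(s,t)$, and the limits agree, so
$\M_\theta$ is a Banach space. Different $\lambda$ give equivalent norms. By
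\eqref{tensor}, $\M_\theta$ contains all adapted step functions. The ideal
property shows that each $B\in\calL(X_\theta,X_{\theta'})$ maps $\M_\theta$
to $\M_{\theta'}$ with norm at most $\n B\n$. The \emph{delays}
$(\sigma_rf)(t)=f(t-r)$ commute with these operators, and
\begin{equation}\label{delay}
\n\sigma_rf\n_\theta\le e^{-\lambda r}\n f\n_\theta,\qquad r\ge0.
\end{equation}

\begin{theorem}\label{t:exist}
For each $x_0\in L^p(\Omega,\F_0;X_\eta)$, problem \eqref{SEE} has exactly
one mild solution $U$ in $\M_0$.
\end{theorem}

The proof is given in Section \ref{s:proof}, where we also check that $U$ is
the solution considered in \cite{CN}.

\section{Increments of deterministic and stochastic integrals}\label{s:incr}

Let $\pi_r(t)=r\lfloor t/r\rfloor$. For an adapted function
$Z:[0,T]\to E_\theta$ with $Z(0)=0$ and for $a>0$ we define
\[
[Z]_{a,\theta}=\sup_{0<r\le T}r^{-a}
\max\big\{\n Z-\sigma_rZ\n_\theta,\ \n Z-Z\circ\pi_r\n_\theta\big\}.
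\]
If this is finite, then $Z=Z-\sigma_TZ$ belongs to $\M_\theta$ and, by
\eqref{delay}, the map $r\mapsto\sigma_rZ$ is continuous from $[0,T]$ to
$\M_\theta$.

A \emph{forcing} is a pair $\Psi=(\phi,\Phi)$ of bounded, strongly
measurable, adapted functions $\phi:[0,T]\to E_{\theta_F}$ and
$\Phi:[0,T]\to\g(H,E_{\theta_G})$ such that
\[
|\Psi|:=|\phi|_\infty+|\Phi|_\g<\infty.
\]

\begin{lemma}\label{l:incr}
Let $x\in L^p(\Omega,\F_0;X_\eta)$, let $(\phi,\Phi)$ be a forcing, and put
\[
Z_1(t)=tAx,\qquad Z_2(t)=\int_0^t\phi\,ds,\qquad Z_3(t)=\int_0^t\Phi\,dW_H,
\qquad t\in[0,T].
\]
Then
\[
[Z_1]_{1,\eta-1}\lesssim\n x\n_{E_\eta},\qquad
[Z_2]_{1-\kappa,\theta_F}\lesssim|\phi|_\infty,\qquad
[Z_3]_{\alpha,\theta_G}\lesssim|\Phi|_\g.
\]
\end{lemma}

By \eqref{params}, each of these three pairs of indices $(a,\theta)$
satisfies
\begin{equation}\label{atheta}
-1<\theta\le0,\qquad a+\theta>\rho.
\end{equation}

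\begin{proof}
Fix $0<r\le T$ and let $\pi$ be either of the maps $v\mapsto v-r$ and
$\pi_r$. It is non-decreasing and $v-r\le\pi(v)\le v$. Put
$f_i=Z_i-Z_i\circ\pi$. Fix $t\in[0,T]$ and an interval $I=(s,t)$ with
$s\ge0$. We have to estimate $\n f_i(t)\n$ and $\n f_i\n_{\g(I)}$. Note that
$|I|^{1/2}\lesssim|I|^\alpha$.

\subsection*{Part 1} We have $f_1=g\otimes Ax$ with $0\le g\le r$, so the
first bound follows from \eqref{tensor}.

\subsection*{Part 2} Let $c=e^{\lambda t}|\phi|_\infty$. On $[0,t]$ the
function $f_2$ is bounded by $cr$, and it is $2c$-Lipschitz on each interval
$[jr,(j+1)r)$. Hence $\n f_2(t)\n\lesssim cr^{1-\kappa}$, and Lemma
\ref{l:type} with $\nu=1$ gives
$\n f_2\n_{\g(I)}\lesssim cr^{1-\kappa}|I|^{1/2}$.

\subsection*{Part 3} Let $c=e^{\lambda t}|\Phi|_\g$. By \eqref{ito} we have
$\n f_3(t)\n\lesssim cr^\alpha$. For $u\in[0,T]$ the set
\[
I_u=\{v\in I:\ \pi(v)<u\le v\}
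\]
is an interval of length at most $r\wedge|I|$, and it is empty unless
$u\in(s-r,t)$. For $w\in C^\alpha[0,T]$, let $\xi_w(u)$ be the increment of
$w$ over $I_u$ (zero if $I_u$ is empty), and put
\[
Qw=\int_0^T\xi_w\Phi\,dW_H .
\]
By \eqref{ito} and the ideal property, the linear map
$Q:C^\alpha[0,T]\to E_{\theta_G}$ satisfies
\[
\n Q\n\lesssim(r\wedge|I|)^\alpha\n\Phi\n_{\g(s-r,t)}
\le c\,(r\wedge|I|)^\alpha(r+|I|)^\alpha\le c\,(2r|I|)^\alpha .
\]
Let $g\in L^2(I)$, extended by zero, and let $\calI g=\int_0^\cdot g$.
Since $f_3(v)=\int_0^T1_{(\pi(v),v]}\Phi\,dW_H$, interchanging the integrals
gives
\[
\int_Ig(v)f_3(v)\,dv=\int_0^T\Big(\int_{I_u}g\Big)\Phi(u)\,dW_H(u)=Q\calI g.
\]
The operator $\calI:L^2(0,T)\to C^\alpha[0,T]$ is $\g$-radonifying by Lemma
\ref{l:wiener}. The ideal property now yields
$\n f_3\n_{\g(I)}\lesssim\n Q\n\lesssim cr^\alpha|I|^\alpha$.
\end{proof}

\section{Convergence of the scheme for linear equations}\label{s:linear}

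Let $(a,\theta)$ satisfy \eqref{atheta} and suppose that
$[Z]:=[Z]_{a,\theta}$ is finite. We solve the equation $dY=AY\,dt+dZ$,
$Y(0)=0$, by setting
\begin{equation}\label{defS}
\calS Z=S(T)Z-\int_0^TAS(u)(Z-\sigma_uZ)\,du .
\end{equation}
The integrand is continuous on $(0,T]$ with values in $\M_0$, and by
\eqref{analytic} its norm is $\lesssim u^{\theta-1+a}[Z]$. Thus
$\calS Z\in\M_0$. The Euler approximation $\calS_nZ\in\M_0$ is the step
function whose value on $[t_j,t_{j+1})\cap[0,T]$ is $Y_j$, where
\[
Y_0=0,\qquad Y_j=R\big[Y_{j-1}+Z(t_j)-Z(t_{j-1})\big].
\]

\begin{lemma}\label{l:linear}
We have
\[
\n\calS Z\n_0\lesssim\lambda^{-\rho}[Z],\qquad
\n\calS Z-\calS_nZ\n_0\lesssim h^\rho\log(2n)[Z].
\]
\end{lemma}

\begin{proof}
Write $Y=\calS Z$.

\subsection*{Part 1} For $r,u\in(0,T]$, \eqref{delay} gives
\[
\n(1-\sigma_r)(1-\sigma_u)Z\n_\theta\le2(r\wedge u)^a[Z]
\le2r^\rho u^{a-\rho}[Z].
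\]
Apply $1-\sigma_r$ to \eqref{defS}. Since $a+\theta>\rho$, we obtain
\begin{equation}\label{reg}
\n Y-\sigma_rY\n_0\lesssim
\Big(r^a+r^\rho\int_0^Tu^{\theta-1+a-\rho}\,du\Big)[Z]\lesssim r^\rho[Z].
\end{equation}
For $r=1/\lambda$, \eqref{delay} shows that
$\n Y\n_0\le\n Y-\sigma_rY\n_0+e^{-1}\n Y\n_0$. This proves the first
estimate.

\subsection*{Part 2} In $E_{\theta-1}$ the integral in \eqref{defS} may be
split, which gives $Y(t)=Z(t)+\int_0^tAS(t-s)Z(s)\,ds$. By Fubini's theorem
$\int_0^tY\,ds=\int_0^tS(t-s)Z(s)\,ds$, and therefore
$Y(t)=Z(t)+A\int_0^tY\,ds$. Put
\[
b=\frac1h\int_0^h(Y-\sigma_rY)\,dr,\qquad q=Z-Z\circ\pi_h .
\]
At every $t\le T$ we then have, in $E_{\theta-1}$,
\begin{align*}
(1-\sigma_h)Y&=hA(Y-b)+(1-\sigma_h)Z,\\
(1-\sigma_h)\calS_nZ&=hA\,\calS_nZ+(1-\sigma_h)(Z-q),
\end{align*}
the second line being the definition of $\calS_nZ$. Subtracting and applying
$R$, we find for $D=Y-\calS_nZ$ that
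\[
D=R\sigma_hD-hARb+Rq-R\sigma_hq .
\]
Since $R-1=hAR$, this can be written as
\[
D-Rq=R\sigma_h(D-Rq)+hAR(\sigma_hRq-b).
\]
We iterate this identity. As $\sigma_{(n+1)h}=0$, the result is
\[
D=Rq+\sum_{k=0}^nhAR^{k+1}\sigma_{kh}(\sigma_hRq-b).
\]
Now $\n b\n_0\lesssim h^\rho[Z]$ by \eqref{reg}, and
$\n Rq\n_0\lesssim h^{\theta+a}[Z]\lesssim h^\rho[Z]$ by Lemma \ref{l:res}.
The second estimate follows from \eqref{delay} and the logarithmic bound in
Lemma \ref{l:res}.
\end{proof}

For $x\in L^p(\Omega,\F_0;X_\eta)$ and a forcing $\Psi=(\phi,\Phi)$, let
\[
\Lambda(x,\Psi)(t)=S(t)x+\int_0^tS(t-s)\phi(s)\,ds
+\int_0^tS(t-s)\Phi(s)\,dW_H(s).
\]
Let $\Lambda_n(x,\Psi)$ be the step function whose value on
$[t_j,t_{j+1})\cap[0,T]$ is $y_j$, where
\[
y_0=x,\qquad
y_j=R\Big[y_{j-1}+\int_{t_{j-1}}^{t_j}\phi\,ds
+\int_{t_{j-1}}^{t_j}\Phi\,dW_H\Big].
\]

\begin{proposition}\label{p:linear}
The integrals defining $\Lambda(x,\Psi)$ exist in $X$, the function
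$\Lambda(x,\Psi)$ belongs to $\M_0$, and
\begin{align}
\n\Lambda(x,\Psi)\n_0&\lesssim\n x\n_{E_\eta}+\lambda^{-\rho}|\Psi|,
\label{stab}\\
\n\Lambda(x,\Psi)-\Lambda_n(x,\Psi)\n_0
&\lesssim h^\rho\log(2n)\big(\n x\n_{E_\eta}+|\Psi|\big).\label{cons}
\end{align}
\end{proposition}

\begin{proof}
Let $Z_1,Z_2,Z_3$ be as in Lemma \ref{l:incr}. By Lemmas \ref{l:incr} and
\ref{l:linear} it suffices to show that, on $[0,T]$,
\[
\Lambda(x,\Psi)=x+\sum_{i=1}^3\calS Z_i,\qquad
\Lambda_n(x,\Psi)=x+\sum_{i=1}^3\calS_nZ_i .
\]
The second identity follows by induction from $Rx-x=R(hAx)$. For the first,
note that
\begin{equation}\label{layer}
S(t-s)=S(T)-\int_0^T1_{(t-u,t)}(s)AS(u)\,du,\qquad 0<s<t\le T.
\end{equation}
The map $u\mapsto1_{(t-u,t)}AS(u)\Phi$ is continuous on $(0,T]$ for the norm
of $\g(0,t;E_0)$. Its norm is
$\lesssim u^{\theta_G-1+\alpha}e^{\lambda t}|\Phi|_\g$, which is integrable.
Hence \eqref{layer} shows that $\n S(t-\cdot)\Phi\n_{\g(0,t;E_0)}$ is
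finite, and stochastic integration of \eqref{layer} gives
\[
\int_0^tS(t-s)\Phi(s)\,dW_H(s)
=S(T)Z_3(t)-\int_0^TAS(u)\big(Z_3(t)-Z_3(t-u)\big)\,du.
\]
The right-hand side is $\calS Z_3(t)$. The same argument in $L^1(0,t;E_0)$,
where $\theta_F>-1$ and $\eta-1>-1$ ensure integrability, gives
$\int_0^tS(t-s)\phi(s)\,ds=\calS Z_2(t)$ and
$S(t)x-x=\int_0^tS(t-s)Ax\,ds=\calS Z_1(t)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

For $f\in\M_0$ let $\calN(f)=(F(\cdot,f),G(\cdot,f))$. If $f$ is constant on
each $[t_j,t_{j+1})$, we also put $\calN_n(f)=\calN(f)\circ\pi_h$.

\begin{lemma}\label{l:nonlin}
These pairs are forcings. We have $|\calN(0)|\lesssim1$ and
\begin{align}
|\calN(f)-\calN(g)|&\lesssim\n f-g\n_0,\qquad f,g\in\M_0,\label{lip}\\
|\calN(f)-\calN_n(f)|&\lesssim h^\zeta(1+\n f\n_0),\label{freeze}
\end{align}
the latter for $f\in\M_0$ constant on each $[t_j,t_{j+1})$.
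\end{lemma}

\begin{proof}
By \MF, \MFII{} and \MGII, the maps $F$ and $G$ are continuous and bounded
on bounded sets from $[0,T]\times E_0$ to $E_{\theta_F}$ and
$\g(H,E_{\theta_G})$, respectively. This gives boundedness, measurability
and adaptedness. The estimates for $F$ are immediate from \MF{} and \MFII.

For $G$ we apply Lemma \ref{l:type} with $\nu=\zeta+\kappa$, its hypotheses
being supplied by \MGII. With $r=T$ it gives $|G(\cdot,0)|_\g\lesssim1$.
Applied on $[0,t]$ to $s\mapsto G(s,f(s))-G(\pi_h(s),f(s))$, with $r=h$ and
$c\lesssim e^{\lambda t}(1+\n f\n_0)$, it gives \eqref{freeze}.

For \eqref{lip} it is enough to show, for intervals
$I=(s,t)\subseteq(0,T)$, that
\begin{equation}\label{local}
\n G(\cdot,f)-G(\cdot,g)\n_{\g(I)}
\lesssim\n f-g\n_{L^2(I;E_0)}+\n f-g\n_{\g(I)},
\end{equation}
because the right-hand side is $\lesssim e^{\lambda t}|I|^\alpha\n f-g\n_0$.
If $f$ and $g$ are $E_0$-valued step functions, we apply \MG{} to the paths
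of $1_If$ and $1_Ig$ and take $L^p(\Omega)$-norms. Then \eqref{local}
follows from the Fubini isomorphism and, as $p\ge2$, Minkowski's inequality.

In general, let $f_m$ and $g_m$ be the averages of $f$ and $g$ over the
dyadic partitions of $I$. They converge to $f$ and $g$ boundedly almost
everywhere and, by fact (i), in $\g(I)$. By the case of step functions,
$G(\cdot,f_m)-G(\cdot,g_m)$ is a Cauchy sequence in $\g(I)$. It converges
boundedly almost everywhere to $G(\cdot,f)-G(\cdot,g)$, so \eqref{local}
passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
The mild solutions in $\M_0$ are the fixed points of the map
$Lf=\Lambda(x_0,\calN(f))$. By \eqref{stab} and \eqref{lip},
\[
\n Lf-Lg\n_0=\n\Lambda(0,\calN(f)-\calN(g))\n_0
\lesssim\lambda^{-\rho}\n f-g\n_0 .
\]
We now fix $\lambda$, independently of $x_0$ and $n$, so large that $L$ has
Lipschitz constant at most $\frac12$. Then $L$ has a unique fixed point $U$,
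and
\begin{equation}\label{apriori}
\n U\n_0\le2\n L0\n_0\lesssim1+\n x_0\n_{E_\eta}.
\end{equation}
This proves the theorem.
\end{proof}

\begin{remark}
The mild solution $\tilde U$ in \cite{CN} is taken from the class of adapted
processes which lie in $L^\infty(0,T;E_0)$ and satisfy
$\sup_t\n(t-\cdot)^{-\alpha}\tilde U\n_{\g(0,t)}<\infty$. Since
$(t-\cdot)^\alpha\le(t-s)^\alpha$ on $(s,t)$, the ideal property shows that
$\tilde U$ agrees for almost all $t$ with some $f\in\M_0$. Being a mild
solution, it equals $Lf$ for every $t$. Hence $\tilde U\in\M_0$ and
$\tilde U=U$.
\end{remark}

Let $V$ be the step function whose value on $[t_j,t_{j+1})\cap[0,T]$ is the
random variable $V_j$ from \eqref{scheme}. By induction
$V_j\in L^p(\Omega,\F_{t_j};X)$, so $V\in\M_0$.

\begin{theorem}\label{t:strong}
There is an $n_0$, independent of $x_0$, such that for $n\ge n_0$,
\[
\n U-V\n_0\lesssim n^{-\rho}\log(2n)\big(1+\n x_0\n_{E_\eta}\big).
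\]
\end{theorem}

\begin{proof}
Put $\varepsilon_n=n^{-\rho}\log(2n)$. The scheme \eqref{scheme} says that
$V=\Lambda_n(x_0,\calN_n(V))$. Therefore
\[
LV-V=\Lambda\big(0,\calN(V)-\calN_n(V)\big)
+(\Lambda-\Lambda_n)\big(x_0,\calN_n(V)\big).
\]
Proposition \ref{p:linear} and Lemma \ref{l:nonlin} give
$\n LV-V\n_0\lesssim\varepsilon_n(1+\n x_0\n_{E_\eta}+\n V\n_0)$. Using
$U=LU$, the bound $\n V\n_0\le\n U\n_0+\n U-V\n_0$ and \eqref{apriori}, we
obtain
\[
\n U-V\n_0\le\tfrac12\n U-V\n_0
+C\varepsilon_n\big(1+\n x_0\n_{E_\eta}+\n U-V\n_0\big),
\]
with $C$ independent of $n$ and $x_0$. The result follows once
$C\varepsilon_n\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{range} we can choose $\rho>\g+\delta+\frac1p$ in \eqref{params}.
Let $e_j=U(t_j)-V_j$. Distinct grid points are at least $h$ apart, so
\[
\n u-v^{(n)}\n_{c_\g^{(n)}([0,T];X)}\le(1+2h^{-\g})\max_j\n e_j\n_X.
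\]
Moreover,
\[
\E\max_j\n e_j\n_X^p\le\sum_{j=0}^n\E\n e_j\n_X^p
\le(n+1)\big(e^{\lambda T}\n U-V\n_0\big)^p.
\]
By Theorem \ref{t:strong}, for $n\ge n_0$,
\[
\big(\E\n u-v^{(n)}\n_{c_\g^{(n)}([0,T];X)}^p\big)^{1/p}
\lesssim n^{\g+\frac1p-\rho}\log(2n)\big(1+\n x_0\n_{E_\eta}\big).
\]
Since $n^{\g+\frac1p-\rho}\log(2n)\lesssim n^{-\delta}$, the proof is
complete.
\end{proof}

\appendix
\section{Technical lemmas}

The first lemma is the only place where the type of $X$ is used.

\begin{lemma}\label{l:type}
Let $E$ be a Banach space of type $\tau$, and let $\nu>\kappa$, $c\ge0$ and
$r,t\in(0,T]$. Suppose that $\Phi:[0,t]\to\g(K,E)$ satisfies
$\n\Phi(u)\n\le cr^\nu$ for all $u$, and
$\n\Phi(u)-\Phi(v)\n\le c|u-v|^\nu$ whenever $\pi_r(u)=\pi_r(v)$. Then for
all intervals $I\subseteq[0,t]$,
\[
\n\Phi\n_{\g(I)}\le Cc\,r^{\nu-\kappa}|I|^{1/2},
\]
where $C$ depends only on $T$, $\nu$, $\tau$ and the type constant of $E$.
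\end{lemma}

\begin{proof}
First let $B$ be a step function with value $B_j$ on
$I_j=[j\ell,(j+1)\ell)$, where $0<\ell\le T$. At most $2T/\ell$ of these
intervals meet $[0,T]$. The Gaussian sums associated with the disjointly
supported functions $1_{I\cap I_j}\otimes B_j$ are independent and
symmetric. Hence the type inequality, \eqref{tensor} and H\"older's
inequality give
\[
\n B\n_{\g(I)}\lesssim
\Big(\sum_j|I\cap I_j|^{\tau/2}\n B_j\n^\tau\Big)^{1/\tau}
\le(2T/\ell)^\kappa|I|^{1/2}\max_j\n B_j\n .
\]
Now let $\ell_m=2^{-m}r$ and $\Phi_m=\Phi\circ\pi_{\ell_m}$ for $m\ge0$, and
let $\Phi_{-1}=0$. Then $\Phi_m-\Phi_{m-1}$ is a step function of mesh
$\ell_m$ which is bounded by $c\ell_m^\nu$. Therefore
\[
\sum_{m\ge0}\n\Phi_m-\Phi_{m-1}\n_{\g(I)}
\lesssim c|I|^{1/2}\sum_{m\ge0}\ell_m^{\nu-\kappa}
\lesssim c\,r^{\nu-\kappa}|I|^{1/2}.
\]
Since $\Phi_m\to\Phi$ uniformly, the lemma follows.
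\end{proof}

The second lemma expresses the H\"older continuity of Brownian motion.

\begin{lemma}\label{l:wiener}
For $0<\alpha<\frac12$, the operator $\calI:L^2(0,T)\to C^\alpha[0,T]$ given
by $\calI g=\int_0^\cdot g$ is $\g$-radonifying.
\end{lemma}

\begin{proof}
By scaling we may take $T=1$. The Haar basis consists of the constant $1$
and the functions $e_{mk}$ with $m\ge0$ and $1\le k\le2^m$. For fixed $m$
the functions $\calI e_{mk}$ are supported in non-overlapping intervals. So
$\sum_ka_k\calI e_{mk}$ is bounded by $2^{-m/2}\max_k|a_k|$ and has
Lipschitz constant at most $2^{m/2}\max_k|a_k|$. Its $C^\alpha$-norm is
therefore $\lesssim2^{-m(1/2-\alpha)}\max_k|a_k|$. Since
$\E\max_{k\le2^m}\g_k^2\lesssim m+1$, the operator
$\sum_ke_{mk}\otimes\calI e_{mk}$ has $\g$-norm
$\lesssim2^{-m(1/2-\alpha)}\sqrt{m+1}$, and this is summable in $m$.
\end{proof}

\end{document}
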